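\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\title[Cyclic operads and hairy graph homology]{Cyclic operads and hairy graph homology without invariant theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\U}{\mathsf{U}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\fb}{\mathsf{FB}}
\newcommand{\ub}{\mathsf{ub}}
\newcommand{\db}{\mathsf{db}}
\newcommand{\cpd}{\mathscr{C}}
\newcommand{\cx}{\mathfrak{C}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\sym}{\mathfrak{S}}
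\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SP}{\mathrm{Sp}}
\newcommand{\sgn}{\mathsf{sgn}}
\newcommand{\triv}{\mathsf{triv}}
\newcommand{\CE}{\mathsf{CE}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\comp}[2]{\mathbin{{}_{#1}\!\circ_{#2}}}

\begin{document}

\begin{abstract}
Powell attaches to a cyclic operad a module over a twisted downward Brauer category. He shows that the two Koszul complexes of this module compute $\Ext$ and $\Tor$, that they recover the Chevalley--Eilenberg complex of the Conant--Vogtmann Lie algebra and the hairy graph complex, and that they relate stable Lie algebra homology to hairy graph homology. We give a short, self-contained proof. It needs no quadratic duality, no fundamental theorem of invariant theory, and no representation theory of the infinite symplectic group. Its only representation-theoretic input is complete reducibility. We also obtain Powell's non-torsion classes without decomposing any plethysm.
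\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field of characteristic zero. Loday and Procesi \cite{LP} expressed the stable homology of the symplectic Lie algebras over an algebra with involution in terms of dihedral homology. An algebra with involution is a special kind of cyclic operad, and every cyclic operad $\cpd$ assigns a Lie algebra $\cpd(V)$ to a symplectic vector space $V$. Kontsevich \cite{K} and Conant and Vogtmann \cite{CV} related the stable homology of these Lie algebras to graph homology. Conant, Kassabov and Vogtmann \cite{CKV} studied them by means of graphs with hairs.

Powell \cite{P} explains these relationships through modules over Brauer categories. He uses two flavours of twisted downward and upward Brauer categories (see Section \ref{sect:brauer}):
\[
(\D,\U):=
\begin{cases}
\big((\kk\db)_{(-;-)},\ (\kk\ub)_{(-;+)}\big)&\text{in the even case,}\\
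\big((\kk\db)_{(+;+)},\ (\kk\ub)_{(+;-)}\big)&\text{in the odd case.}
\end{cases}
\]
Each is augmented over $\kk\fb$, the linearized category of finite sets and bijections. A $\D$-module $N$ has two Koszul complexes, both of which are complexes of $\U$-modules:
\[
K(N)=\U\otimes_{\kk\fb}N,\qquad G(N)=\U^\sharp\otimes_\U K(N).
\]
Here $\sharp$ denotes linear duality. In \cite{P}, $K(N)$ is written $\mathscr{K}_\pm\otimes_\D N$.

The following statement collects the main results of \cite{P}. In it, $\Lambda^*_\odot$ and $S^*_\odot$ are the exterior and symmetric algebras for Day convolution of $\kk\fb$-modules, $\f$ is the category of functors from symplectic vector spaces to vector spaces, and $T^L\in\f$ is the functor $V\mapsto V^{\otimes L}$.

\begin{THM}
\label{THM:main}
(Theorems \ref{thm:koszul}, \ref{thm:module}, \ref{thm:CE} and \ref{thm:graphs}.)
Let $\cpd$ be a non-unital cyclic operad with $\cpd(\emptyset)=0$. Put $N_\cpd:=\Lambda^*_\odot\cpd$ in the even case and $N_\cpd:=S^*_\odot\cpd$ in the odd case. The following hold, naturally in $\cpd$.
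\begin{enumerate}
\item The composition of $\cpd$ makes $N_\cpd$ a $\D$-module.
\item There are isomorphisms
\[
H^*K(N_\cpd)\cong\Ext^*_\D(\kk\fb,N_\cpd),\qquad H_*G(N_\cpd)\cong\Tor_*^\D(\kk\fb,N_\cpd),
\]
under which $\U$ acts by Yoneda products and cap products respectively.
\item For each finite set $L$, the complex $G(N_\cpd)(L)$ is isomorphic to the even (respectively odd) hairy graph complex of $\cpd$ with hairs labelled by $L$.
\item In the even case, $V^{\otimes\bullet}\otimes_\U K(N_\cpd)$ is isomorphic to the Chevalley--Eilenberg complex of $\cpd(V)$, naturally in the symplectic vector space $V$.
\item In the even case, there is an isomorphism, natural in the object $L$ of $\U$,
\[
\Hom_\f\big(H^\CE_*(\cpd(-)),T^L\big)\cong H_*\big(G(N_\cpd)(L)\big)^\sharp .
\]
\end{enumerate}
\end{THM}

In the even case, these five parts give, in order, Theorem 1, Theorems 3 and 5, Theorem 6, Theorem 2, and Proposition 4 of \cite{P}. The condition $\cpd(\emptyset)=0$ is a standing hypothesis there. No finiteness condition is imposed on $\cpd$.

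Parts (1), (3) and (4) are direct verifications, here as in \cite{P}, and we write them out with their signs. The substance lies in (2) and (5), and this is where the proof is simplified.

For (5), Powell invokes two results of Sam and Snowden. The first describes all morphisms between the functors $T^L$ and rests on the fundamental theorems of invariant theory \cite[Section 4]{SS1}. The second says that $T^L$ is injective among algebraic functors \cite[Corollary 2.6]{SS2}; it is deduced from the structure theory of algebraic representations of the infinite classical groups (see also \cite{DPS}). We replace both by Lemma \ref{lem:extension}: \emph{a natural map from any subfunctor of $T^X$ to $T^L$ is a linear combination of Brauer diagrams}. To prove it, we extend the map equivariantly on the single space $W\oplus W^\sharp$, into which $W$ embeds isometrically for every alternating form, and read off the diagrams from one weight space.

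For (2), Powell determines the quadratic duals of the Brauer categories, constructs a dualizing complex and its adjunctions, and obtains resolutions from their units and counits \cite[Section 5]{P}. We apply Yoneda's lemma directly to $K$ and $G$. The two representing complexes have the same basis, and one argument, insensitive to signs, shows that both are resolutions.

The remaining theorem of the introduction to \cite{P} concerns the cyclic operad $\cpd_{(\kk,\mathrm{Id})}$ of the ground field with its trivial involution. It is proved there with two plethysm formulae and the Pieri and Littlewood--Richardson rules. We show that, after a sign twist, the classes in question become a top exterior power.

\begin{THM}
\label{THM:torsion}
(Theorem \ref{thm:torsion}.)
In the even case, let $\cpd=\cpd_{(\kk,\mathrm{Id})}$, $\ell\geq2$ and $2n=\ell(\ell-1)$. Then $\Ext^0_\D(\kk\fb,N_\cpd)(\mathbf{2n})$ contains the simple $\sym_{2n}$-module $S_{(\ell^{\ell-1})}$, and no non-zero element of this submodule is torsion for the action of $\U$.
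\end{THM}

\begin{rem*}
Theorems \ref{THM:main} and \ref{THM:torsion} are Powell's, and several ideas in our proof also have earlier sources. The basis of diagrams with marked chords in Section \ref{sect:koszul} is the one in Powell's sketch of the Koszul property \cite[Section 5.5]{P}. That property goes back to \cite{DPS,SS1}, and Stoll \cite{St} gives a properadic counterpart. Varying the bilinear form, so as to pass to the general linear group, is an idea of Atiyah, Bott and Patodi \cite[Appendix 1]{ABP}, developed in \cite{DLZ}. The embeddings into $W\oplus W^\sharp$ are standard linear algebra, but we know of no earlier use of them to prove Lemma \ref{lem:extension}. The sign twist is the transpose duality used in \cite{SS1}. The sequel \cite{P2} builds on the results of \cite{P} to compare cyclic operads with dioperads.
\end{rem*}

\medskip
\noindent\textbf{Organization.}
Sections \ref{sect:brauer} and \ref{sect:koszul} treat the Brauer categories and the Koszul complexes of an arbitrary module. Section \ref{sect:symplectic} proves the extension lemma and applies it to these complexes. Sections \ref{sect:cyclic}--\ref{sect:graphs} specialize to cyclic operads and finish the proof of Theorem \ref{THM:main}. Section \ref{sect:complements} proves Theorem \ref{THM:torsion}, and also shows that the spectral sequence of \cite[Section 9.3]{P} collapses.

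\section{Twisted Brauer categories}
\label{sect:brauer}

This section fixes conventions, which agree with those of \cite[Sections 2 and 3]{P}. A module over a linear category is a linear functor to vector spaces, and a right module is a contravariant one. We write $\mathbf{m}$ for $\{1,\dots,m\}$.

\begin{defn}
A \emph{diagram} of degree $t$ from a finite set $Y$ to a finite set $X$ consists of an injection $j\colon Y\to X$ and a list of $t$ ordered pairs, the \emph{chords}, which partition $X\setminus j(Y)$. Its \emph{shape} is $(j,\mu)$, where $\mu$ is the underlying set of unordered pairs. Diagrams are composed by composing the injections and listing the images of the chords of the first diagram, followed by the chords of the second.

For signs $s,s'$, the category $(\kk\ub)_{(s;s')}$ has finite sets as objects. Its morphisms are linear combinations of diagrams, modulo two rules: reversing a chord multiplies a diagram by $s$, and transposing two chords multiplies it by $s'$. The opposite category is $(\kk\db)_{(s;s')}$.
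\end{defn}

Each morphism space has a basis, well defined up to signs, indexed by shapes. In either category the morphisms of degree zero form a copy of $\kk\fb$; in the downward case, the diagram $j$ is identified with the bijection $j^{-1}$. Letting diagrams of positive degree act by zero makes $\kk\fb$ a bimodule.

Put $\eps=-1$ in the even case and $\eps=1$ in the odd case, so that $\D=(\kk\db)_{(\eps;\eps)}$ and $\U=(\kk\ub)_{(\eps;-\eps)}$. For distinct $u,v\in X$, the inclusion of $X\setminus\{u,v\}$ with the chord $(u,v)$ defines
\[
\iota_{uv}\in\D(X,X\setminus\{u,v\}),\qquad e_{uv}\in\U(X\setminus\{u,v\},X).
\]
For distinct $u,v,x,y$, these satisfy
\begin{align}
\iota_{vu}&=\eps\,\iota_{uv},& \iota_{xy}\iota_{uv}&=\eps\,\iota_{uv}\iota_{xy},\label{eqn:iota}\\
e_{vu}&=\eps\, e_{uv},& e_{xy}e_{uv}&=-\eps\, e_{uv}e_{xy}.\label{eqn:e}
\end{align}
Every diagram factors uniquely as a bijection followed by such one-chord inclusions, and adjacent transpositions generate all reorderings of the chords. Hence a $\D$-module is the same as a $\kk\fb$-module with operators $\iota_{uv}$ that are natural for bijections and satisfy \eqref{eqn:iota}.

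A \emph{partial matching} of $X$ is a set $\rho$ of disjoint two-element subsets; we write $X\setminus\rho$ for the set of unmatched points. The group $\Aut(Y)$ acts freely on the shapes from $Y$ to $X$, and an orbit is determined by its matching. Thus, once the pairs of each $\rho$ have been ordered and directed, we have
\begin{equation}
\label{eqn:free}
\U(-,X)\otimes_{\kk\fb}M\cong\bigoplus_\rho M(X\setminus\rho),\qquad
M'\otimes_{\kk\fb}\D(X,-)\cong\bigoplus_\rho M'(X\setminus\rho)
\end{equation}
for any left $\kk\fb$-module $M$ and right $\kk\fb$-module $M'$.

\section{The Koszul complexes}
\label{sect:koszul}

We now define the two complexes and identify their homology. Throughout the section, $N$ is any $\D$-module.

\subsection{The differentials}

\begin{defn}
The complex $K(N)$ is the $\U$-module $\U\otimes_{\kk\fb}N$, with differential
\begin{equation}
\label{eqn:dK}
d(a\otimes z)=\sum_{\{u,v\}\subset Y}a\,e_{uv}\otimes\iota_{uv}z\qquad\big(a\in\U(Y,X),\ z\in N(Y)\big).
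\end{equation}
The complex $G(N)$ is given by
\[
G(N)(L):=\U(L,-)^\sharp\otimes_\U K(N)=\U(L,-)^\sharp\otimes_{\kk\fb}N .
\]
The degree in $\U$ grades $K(N)$ cohomologically and $G(N)$ homologically.
\end{defn}

By \eqref{eqn:iota} and \eqref{eqn:e}, each summand of \eqref{eqn:dK} is independent of the order of $u$ and $v$, and the terms of $d^2$ cancel in pairs. This is the differential of \cite[Section 5.2]{P}.

For a diagram $a$, let $a^*$ be the linear form that is $1$ on $a$ and vanishes on diagrams of other shapes. Write $a=e_{u_1v_1}\cdots e_{u_tv_t}j$ with $j$ a bijection. The form $a^*(e_{uv}\circ-)$ vanishes unless $\{u,v\}$ is a chord of $a$. So the differential of $G(N)$ is
\begin{equation}
\label{eqn:dG}
d(a^*\otimes z)=\sum_{i=1}^t(-\eps)^{i-1}\,\big(e_{u_1v_1}\cdots\widehat{e_{u_iv_i}}\cdots e_{u_tv_t}j\big)^*\otimes\iota_{u_iv_i}z .
\end{equation}

\subsection{Their homology}

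\begin{thm}
\label{thm:koszul}
There are isomorphisms, natural in $N$,
\[
H^*K(N)(X)\cong\Ext^*_\D(\kk\fb(X,-),N),\qquad H_*G(N)(L)\cong\Tor^\D_*(\kk\fb(-,L),N).
\]
The self-extensions of $\kk\fb$ identify with $\U$, and the actions of $\U$ on the left-hand sides are the Yoneda product and the cap product.
\end{thm}

\begin{proof}
By \eqref{eqn:free} and Yoneda's lemma,
\[
K(N)(X)=\Hom_\D(Q_X,N),\qquad G(N)(L)=P_L\otimes_\D N,
\]
where $Q_X$ and $P_L$ are the complexes of left and right $\D$-modules with values
\[
Q_X(L)=\bigoplus_\rho\D(X\setminus\rho,L),\qquad
P_L(X)=G\big(\D(X,-)\big)(L)=\bigoplus_\beta\U(L,X\setminus\beta)^\sharp .
\]
Here $\rho$ and $\beta$ run over the partial matchings of $X$. The terms of both complexes are induced from $\kk\fb$, so they are projective by Maschke's theorem. In degree zero they are $\D(X,-)$ and $\D(-,L)$.

Both $Q_X(L)$ and $P_L(X)$ have a basis of triples $(j,\mu,\rho)$ of degree $|\rho|$, where $(j,\mu)$ is a shape from $L$ to $X$ and $\rho\subseteq\mu$. In $Q_X(L)$, the triple is a diagram of shape $(j,\mu\setminus\rho)$ in the summand $\rho$. In $P_L(X)$, it is the dual of a diagram of shape $(j,\rho)$ in the summand $\beta=\mu\setminus\rho$. By \eqref{eqn:dK} and \eqref{eqn:dG} respectively, both differentials have the form
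\[
d(j,\mu,\rho)=\sum_{c\in\rho}\pm\,(j,\mu,\rho\setminus\{c\}).
\]
So both complexes split as direct sums over the shapes $(j,\mu)$.

Suppose that $\mu\neq\emptyset$ and choose $c\in\mu$. In the summand $(j,\mu)$, the triples with $c\notin\rho$ span a subcomplex. The part of $d$ that removes $c$ maps the span of the other triples bijectively onto this subcomplex. The summand is therefore the cone of an isomorphism, and is acyclic. The summands with $\mu=\emptyset$ add up to $\kk\fb(X,L)$, in degree zero. Hence $Q_X\to\kk\fb(X,-)$ and $P_L\to\kk\fb(-,L)$ are projective resolutions, which gives the two isomorphisms.

A homogeneous $f\in\U(X,X')$ acts on $K(N)$ and $G(N)$ naturally in $N$. By Yoneda's lemma, these actions are induced by chain maps $Q_{X'}\to Q_X$ and $P_X\to P_{X'}$ of degree $-\deg f$. By the definition of the products, $f$ therefore acts as the Yoneda product, respectively the cap product, with the extension class that the chain map represents. These classes are computed in
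\begin{align*}
\Hom_\D\big(Q_{X'},\kk\fb(X,-)\big)&=K\big(\kk\fb(X,-)\big)(X')=\U(X,X'),\\
\Hom_{\D^\op}\big(P_X,\kk\fb(-,X')\big)&=G\big(\kk\fb(X',-)\big)(X)^\sharp=\U(X,X').
\end{align*}
Both complexes have zero differential. The augmentations correspond to identity morphisms, so in both cases the class is $f$ itself.
\end{proof}

\begin{rem}
The cap product uses extensions of right modules, which linear duality identifies with extensions of left modules. The two identifications with $\U$ agree. Indeed, $\U$ is generated by the bijections and the $e_{uv}$, and on either side $e_{uv}$ gives the extension obtained from $\D/\D^{\geq2}$ by taking the coefficient of $\iota_{uv}$.
\end{rem}

\section{Symplectic vector spaces and generalized Schur functors}
\label{sect:symplectic}

This section contains the main step of the proof. We work in the even case, so that $\U=(\kk\ub)_{(-;+)}$. Symplectic vector spaces are finite dimensional, and their morphisms are the linear maps preserving the forms; these maps are injective. We use Weyl's complete reducibility theorem \cite{W} in the following form: \emph{every $\SP(V)$-stable subspace of a tensor power of $V$ has an $\SP(V)$-stable complement.}

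\subsection{The extension lemma}

Let $\alpha$ be an alternating form, possibly degenerate, on a vector space $W$. A diagram $f$ from $L$ to $X$, with injection $j$ and chords $(u_i,v_i)$, defines a map
\[
f_\alpha\colon W^{\otimes X}\to W^{\otimes L},\qquad
\bigotimes_{x\in X}w_x\longmapsto\prod_i\alpha(w_{u_i},w_{v_i})\ \bigotimes_{l\in L}w_{j(l)} .
\]
This extends linearly to $f\in\U(L,X)$. Taking $\alpha$ to be the form of a symplectic space gives a natural transformation $T^X\to T^L$, and makes $T^\bullet$ a right $\U$-module in $\f$.

\begin{lem}
\label{lem:extension}
Let $F\subseteq T^X$ be a subfunctor. Every natural transformation $\varphi\colon F\to T^L$ is the restriction of the transformation defined by some $f\in\U(L,X)$. If $F=T^X$, then $f$ is unique.
\end{lem}

\begin{proof}
Fix a symplectic space $(W,\omega)$ with $\dim W\geq|X|$. Give $V:=W\oplus W^\sharp$ the symplectic form $\big((x,\xi),(y,\eta)\big)\mapsto\xi(y)-\eta(x)$, so that $\GL(W)\subseteq\SP(V)$. Let $r\colon V\to W$ be the projection. For every alternating form $\alpha$ on $W$, the map
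\[
i_\alpha\colon W\to V,\qquad x\mapsto\big(x,\tfrac12\alpha(x,-)\big),
\]
pulls the form of $V$ back to $\alpha$. We have $r\,i_\alpha=\mathrm{Id}$, and also $gr=rg$ and $g\,i_\alpha=i_{g\alpha}\,g$ for $g\in\GL(W)$.

By complete reducibility, $\varphi_V$ extends to an $\SP(V)$-equivariant map $\psi\colon V^{\otimes X}\to V^{\otimes L}$. Put
\[
\psi_\alpha:=r^{\otimes L}\circ\psi\circ i_\alpha^{\otimes X}\colon W^{\otimes X}\to W^{\otimes L}.
\]
This depends polynomially on $\alpha$, and $g\,\psi_\alpha=\psi_{g\alpha}\,g$ for $g\in\GL(W)$. Since $i_\omega$ is a morphism of symplectic spaces, naturality gives
\begin{equation}
\label{eqn:agree}
\psi_\omega(y)=r^{\otimes L}\varphi_V\big(i_\omega^{\otimes X}y\big)=(r\,i_\omega)^{\otimes L}\varphi_W(y)=\varphi_W(y)\qquad\text{for }y\in F(W).
\end{equation}

Choose a basis of $W$ containing distinct vectors $w_x$, for $x\in X$, and put $w:=\bigotimes_x w_x$. The polynomial map $\alpha\mapsto\psi_\alpha(w)$ is an element of $S^*(\Lambda^2W)\otimes W^{\otimes L}$. By equivariance, it has the same weight as $w$ under the diagonal torus of $\GL(W)$. A basis of that weight space is given by the monomials that involve each $w_x$ exactly once and no other basis vector. Up to sign, these are the maps $\alpha\mapsto a_\alpha(w)$, with one diagram $a$ of each shape. So there is a unique $f\in\U(L,X)$ such that $\psi_\alpha(w)=f_\alpha(w)$ for all $\alpha$.

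The $\GL(W)$-orbit of $w$ spans $W^{\otimes X}$, because linearly independent families are Zariski dense in $W^X$. By equivariance, $\psi_\alpha=f_\alpha$. Thus $f$ agrees with $\varphi$ on $F(W)$, by \eqref{eqn:agree}.

It remains to choose $f$ independently of $W$. Let $A_m\subseteq\U(L,X)$ be the set of elements that agree with $\varphi$ on all symplectic spaces of dimension at most $2m$. Each such space embeds in any given space $W$ of dimension at least $2m$, and $T^L$ sends embeddings to injections. So the element found above lies in $A_m$ whenever $2m\leq\dim W$. The $A_m$ are therefore a decreasing sequence of non-empty affine subspaces of a finite-dimensional space, and they have a common point.

Finally, suppose that $f$ defines the zero transformation $T^X\to T^L$. Then $f_\alpha(w)=0$ for all non-degenerate $\alpha$ on $W$, hence for all $\alpha$ by density. The monomials above are independent, so $f=0$.
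\end{proof}

\subsection{Application to the Koszul complexes}

For a $\D$-module $N$, put $\cx(N):=T^\bullet\otimes_\U K(N)$. Its value on $(V,\omega)$ is the Schur functor $N(V)=\bigoplus_m V^{\otimes m}\otimes_{\sym_m}N(\mathbf{m})$, with differential
\begin{equation}
\label{eqn:dC}
d\Big(\bigotimes_{x}w_x\otimes z\Big)=\sum_{\{u,v\}}\omega(w_u,w_v)\bigotimes_{x\neq u,v}w_x\otimes\iota_{uv}z .
\end{equation}

\begin{thm}
\label{thm:stable}
There are isomorphisms, natural in $N$ and in the object $L$ of $\U$,
\[
\Hom_\f\big(\cx(N),T^L\big)\cong G(N)(L)^\sharp,\qquad
\Hom_\f\big(H_*\cx(N),T^L\big)\cong H_*\big(G(N)(L)\big)^\sharp .
\]
The first commutes with the differentials. Both respect any grading of $N$ in which the $\iota_{uv}$ have degree $-1$.
\end{thm}

\begin{proof}
Lemma \ref{lem:extension} gives $\Hom_\f(T^\bullet,T^L)=\U(L,\bullet)$, and these spaces are finite dimensional. By adjunction,
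\[
\Hom_\f\big(T^\bullet\otimes_\U K(N),T^L\big)\cong\Hom_\U\big(K(N),\U(L,-)\big)\cong\big(\U(L,-)^\sharp\otimes_\U K(N)\big)^\sharp .
\]
This is the first isomorphism.

Write $\cx=\cx(N)$. We claim that every map to $T^L$ from a subfunctor of $\cx$ extends to $\cx$. By Zorn's lemma there is a maximal extension, defined on a subfunctor $F$. Decomposing each $N(\mathbf{m})$ into simple modules writes $\cx$ as a sum of subfunctors $F'$, each isomorphic to a summand of some $T^{\mathbf{m}}$. By Lemma \ref{lem:extension}, the map on $F\cap F'$ extends to $F'$. The maps on $F$ and $F'$ then glue to a map on $F+F'$. Maximality forces $F'\subseteq F$, so $F=\cx$.

Let $B\subseteq Z\subseteq\cx$ be the boundaries and cycles. Restriction to $Z$ defines a natural map
\[
H^*\Hom_\f(\cx,T^L)\longrightarrow\Hom_\f(Z/B,T^L).
\]
It is surjective, since a map on $Z$ that kills $B$ extends to $\cx$, and any extension is a cocycle. It is injective, since a map on $\cx$ that kills $Z$ equals $\theta d$ for some $\theta\colon B\to T^L$, and $\theta$ extends to $\cx$. Linear duality is exact, so the second isomorphism follows from the first.
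\end{proof}

\section{Modules from cyclic operads}
\label{sect:cyclic}

We next construct the modules to which the preceding results will be applied.

\begin{defn}
A \emph{non-unital cyclic operad} is a $\kk\fb$-module $\cpd$ with bilinear compositions
\[
\comp{u}{v}\colon\cpd(A)\times\cpd(B)\to\cpd\big((A\amalg B)\setminus\{u,v\}\big)\qquad(u\in A,\ v\in B).
\]
They are natural for bijections and satisfy
\[
a\comp{u}{v}b=b\comp{v}{u}a,\qquad (a\comp{u}{v}b)\comp{x}{y}c=a\comp{u}{v}(b\comp{x}{y}c),
\]
where, in the second identity, $v$ and $x$ are distinct labels of $b$. We always assume $\cpd(\emptyset)=0$.
\end{defn}

The space $N_\cpd(X)$ is spanned by the products $c_1\cdots c_p$ with $c_i\in\cpd(X_i)$, where $X=X_1\amalg\dots\amalg X_p$. The relations say that the product is multilinear and that transposing two factors multiplies it by $\eps$.

Define $\iota_{uv}$ to be zero on a product in which $u$ and $v$ label the same factor. Otherwise, reorder the product as $z\,a\,b$, with $u$ a label of $a$ and $v$ a label of $b$, and set
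\begin{equation}
\label{eqn:contract}
\iota_{uv}(z\,a\,b):=z\,(a\comp{u}{v}b).
\end{equation}
This is the structure map of \cite[Section 8]{P}.

\begin{thm}
\label{thm:module}
The operators \eqref{eqn:contract} make $N_\cpd$ a $\D$-module, functorially in $\cpd$.
\end{thm}

\begin{proof}
The operators are natural for bijections and in $\cpd$, so it suffices to check \eqref{eqn:iota}. The first relation follows from $z\,a\,b=\eps\,z\,b\,a$ and the symmetry of the composition.

For the second, regard $uv$ and $xy$ as edges joining the factors of a product. If one edge is a loop, or both join the same two factors, then both composites vanish.

If the edges form a path, the first relation lets us assume that $u$ labels $a$, that $v$ and $x$ label $b$, and that $y$ labels $c$. Omitting the subscripts on the compositions, we have
\[
\iota_{uv}\iota_{xy}(z\,a\,b\,c)=z\,\big(a\circ(b\circ c)\big),\qquad
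\iota_{xy}\iota_{uv}(z\,a\,b\,c)=\iota_{xy}\big(z\,c\,(a\circ b)\big)=\eps\,z\,\big((a\circ b)\circ c\big).
\]
In the remaining case, $u,v,x,y$ label four different factors $a,b,c,c'$, and
\[
\iota_{uv}\iota_{xy}(z\,a\,b\,c\,c')=z\,(c\circ c')(a\circ b),\qquad
\iota_{xy}\iota_{uv}(z\,a\,b\,c\,c')=z\,(a\circ b)(c\circ c').
\]
In both cases the two composites differ by the factor $\eps$.
\end{proof}

Together with Theorem \ref{thm:koszul}, this proves parts (1) and (2) of Theorem \ref{THM:main}.

\section{The Chevalley--Eilenberg complex}
\label{sect:CE}

Here we identify $\cx(N_\cpd)$ in the even case. For a symplectic space $(V,\omega)$, the Conant--Vogtmann bracket \cite{CV} on the Schur functor $\cpd(V)$ is
\[
\Big[\bigotimes_{x\in A}w_x\otimes a,\ \bigotimes_{x\in B}w_x\otimes b\Big]
=\sum_{u\in A,\ v\in B}\omega(w_u,w_v)\bigotimes_{x\neq u,v}w_x\otimes(a\comp{u}{v}b).
\]
We grade $N_\cpd$ by the number of factors.

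\begin{thm}
\label{thm:CE}
The complex $\cx(N_\cpd)(V)$ is naturally isomorphic to the Chevalley--Eilenberg complex of $\cpd(V)$. Consequently there is an isomorphism, natural in $\cpd$ and in the object $L$ of $\U$,
\[
\Hom_\f\big(H_*^\CE(\cpd(-)),T^L\big)\cong H_*\big(G(N_\cpd)(L)\big)^\sharp .
\]
\end{thm}

\begin{proof}
The Schur functor of $\Lambda^p_\odot\cpd$ is $\Lambda^p(\cpd(V))$. Explicitly, $\bigotimes_x w_x\otimes c_1\cdots c_p$ corresponds to $g_1\wedge\dots\wedge g_p$, where $g_i=\bigotimes_{x\in X_i}w_x\otimes c_i$.

In \eqref{eqn:dC}, a pair contained in a single $X_i$ contributes zero. For $i<j$, moving $c_i$ and $c_j$ to the last two positions gives the sign $(-1)^{i+j+1}$, and the pairs with $u\in X_i$ and $v\in X_j$ then sum to $[g_i,g_j]$. Hence
\[
d(g_1\wedge\dots\wedge g_p)=\sum_{i<j}(-1)^{i+j+1}\,g_1\wedge\cdots\widehat{g_i}\cdots\widehat{g_j}\cdots\wedge g_p\wedge[g_i,g_j].
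\]
This is the Chevalley--Eilenberg differential, with the sign convention of \cite[Section 9.1]{P}. The second assertion is now Theorem \ref{thm:stable}.
\end{proof}

\section{Hairy graph complexes}
\label{sect:graphs}

To finish the proof of Theorem \ref{THM:main}, we recall the hairy graph complexes and compare them with $G(N_\cpd)$.

\begin{defn}
\label{defn:graphs}
A \emph{graph with hairs labelled by $L$} consists of a finite set $X$ of half-edges, a partition of $X$ into non-empty blocks $X_i$ (the vertices), an injection $j\colon L\to X$ (the hairs), and a perfect matching of $X\setminus j(L)$ (the edges). It need not be connected. A \emph{decoration} assigns an element $c_i\in\cpd(X_i)$ to each vertex. An \emph{even orientation} orders the vertices and directs the edges, and an \emph{odd orientation} orders the edges.

The even (respectively odd) \emph{hairy graph complex} is spanned by the oriented decorated graphs, modulo isomorphism, multilinearity in the decorations, and a change of sign for each transposition or edge reversal in the orientation.

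The differential is the sum of the contractions of the edges that are not loops. Contracting an edge merges its two vertices and composes their decorations. In the even case, one first arranges that the edge runs from the penultimate vertex to the last, and the merged vertex is placed last. In the odd case, contracting the $i$th edge carries the sign $(-1)^{i-1}$.
\end{defn}

\begin{rem}
Using the first two vertices in the even case, as in \cite{CV}, multiplies the differential on graphs with $p$ vertices by $(-1)^p$. Rescaling by $(-1)^{p(p+1)/2}$ identifies the two conventions. For the suboperad $\cpd_{\geq3}$ supported on sets with at least three elements, all vertices are at least trivalent; this is the case compared with \cite{CKV} in \cite[Theorem 6]{P}.
\end{rem}

\begin{thm}
\label{thm:graphs}
In either flavour, $G(N_\cpd)(L)$ is naturally isomorphic to the hairy graph complex of $\cpd$ with hairs labelled by $L$.
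\end{thm}

\begin{proof}
Send a graph on $X$ with edges $(u_1,v_1),\dots,(u_t,v_t)$ and decorations $c_1,\dots,c_p$ to
\[
(e_{u_1v_1}\cdots e_{u_tv_t}j)^*\otimes c_1\cdots c_p\ \in\ \U(L,X)^\sharp\otimes N_\cpd(X).
\]
For $\eps=-1$, this changes sign when an edge is reversed or two vertices are transposed, and it is independent of the order of the edges. For $\eps=1$, it changes sign when two edges are transposed, and it is independent of the other choices. These are exactly the orientation relations.

The space $\U(L,X)^\sharp\otimes N_\cpd(X)$ is the direct sum of the spaces $\bigotimes_i\cpd(X_i)$ over all shapes and all partitions of $X$. So the map identifies it with the space of oriented decorated graphs on the set $X$. Passing to the tensor product over $\kk\fb$ identifies isomorphic graphs. Finally, by \eqref{eqn:contract}, formula \eqref{eqn:dG} is the differential of Definition \ref{defn:graphs}.
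\end{proof}

\begin{rem}
The differential lowers the number of edges and the number of vertices by one. The former is the $\Tor$ degree in Theorem \ref{THM:main}(2), and the latter is the Chevalley--Eilenberg degree in Theorem \ref{THM:main}(5).
\end{rem}

\section{The $\U$-module structure of $\Ext$}
\label{sect:complements}

This last section gives two results on the first Koszul complex, in the even case. Neither is used in the proof of Theorem \ref{THM:main}.

\subsection{Non-torsion classes}

An element of a $\U$-module is \emph{torsion} if the submodule it generates vanishes on all sufficiently large sets. The cyclic operad $\cpd_{(\kk,\mathrm{Id})}$ is the trivial representation $\triv_2$, supported on two-element sets, with composition given by multiplication in $\kk$.

For a $\kk\fb$-module $M$ and a finite-dimensional vector space $E$, put
\[
M\langle E\rangle:=\bigoplus_m E^{\otimes m}\otimes_{\sym_m}\big(\sgn_m\otimes M(\mathbf{m})\big).
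\]
This functor of $M$ is exact. It is symmetric monoidal on modules supported on sets of even size, since exchanging two blocks of even size is an even permutation. We use Schur--Weyl duality \cite{W} in the following form: $S_\lambda\langle E\rangle$ is zero if $\lambda_1>\dim E$, and otherwise it is the simple $\GL(E)$-module whose highest weight is the conjugate partition of $\lambda$.

\begin{thm}
\label{thm:torsion}
Let $\cpd=\cpd_{(\kk,\mathrm{Id})}$, $\ell\geq2$ and $2n=\ell(\ell-1)$. Then $H^0K(N_\cpd)(\mathbf{2n})$ contains a copy of $S_{(\ell^{\ell-1})}$, no non-zero element of which is torsion in $H^*K(N_\cpd)\cong\Ext^*_\D(\kk\fb,N_\cpd)$.
\end{thm}

\begin{proof}
By \eqref{eqn:free}, $K(N_\cpd)=S^*_\odot(\sgn_2)\odot\Lambda^*_\odot(\triv_2)$, with the $e_{uv}$ acting by multiplication in the first factor. Hence
\[
K(N_\cpd)\langle E\rangle=R\otimes\Lambda^*(\Lambda^2E),\qquad\text{where } R:=S^*(S^2E).
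\]
The differential is $R$-linear and $\GL(E)$-equivariant. It raises the symmetric degree and lowers the exterior degree, each by one.

Take $\dim E=\ell$, so that $\dim\Lambda^2E=n$. Let $\Delta:=\Lambda^n(\Lambda^2E)\cong(\det E)^{\otimes(\ell-1)}$. The differential sends this line to
\[
S^2E\otimes\Lambda^{n-1}(\Lambda^2E)\cong \Hom_\kk(\Lambda^2E,S^2E)\otimes\Delta .
\]
The only equivariant map $\Lambda^2E\to S^2E$ is zero, so $d\Delta=0$. There are no non-zero boundaries in $R\otimes\Delta$, because $\Lambda^{n+1}(\Lambda^2E)=0$. Thus $\Delta$ generates a free $R$-submodule of the cohomology.

The line $\Delta$ is all of $N_\cpd(\mathbf{2n})\langle E\rangle$, and its highest weight is $((\ell-1)^\ell)$. So $\Delta=S\langle E\rangle$ for a submodule $S\cong S_{(\ell^{\ell-1})}$ of $N_\cpd(\mathbf{2n})=K^0(N_\cpd)(\mathbf{2n})$. Since $d\Delta=0$, the differential is not injective on the simple module $S$, and therefore vanishes on it.

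Any non-zero element of $S$ generates a $\U$-submodule $M$ of the cohomology that contains $S$. Then $M\langle E\rangle$ contains $R\otimes\Delta$. Hence $M$ is non-zero on sets of size $2n+2t$ for every $t\geq0$.
\end{proof}

\subsection{Recovering Lie algebra homology}

In \cite[Section 9.3]{P}, the functor $V^{\otimes\bullet}\otimes_\U-$ is said to be only right exact, and a spectral sequence is used to pass from $\Ext$ to Lie algebra homology. The functor is in fact exact, so that spectral sequence collapses. The reason is the familiar one that an equivariant module is flat along an open orbit; see \cite[Section 3.2]{NSS} for a version in infinite rank.

\begin{prop}
For every symplectic space $(V,\omega)$, the functor $V^{\otimes\bullet}\otimes_\U-$ is exact. Hence, for every non-unital cyclic operad $\cpd$,
\[
H^\CE_*(\cpd(V))\cong V^{\otimes\bullet}\otimes_\U\Ext^*_\D(\kk\fb,N_\cpd).
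\]
\end{prop}

\begin{proof}
Let $A:=S^*(\Lambda^2V)$ be the ring of polynomial functions on the alternating forms on $V$, and let $\kk_\omega$ be its residue field at $\omega$. For a $\U$-module $M$, the Schur functor $M(V)$ is a $\GL(V)$-equivariant $A$-module, with
\[
(x\wedge y)\cdot(w\otimes z)=(w\otimes x\otimes y)\otimes e_{uv}z,
\]
where $u$ and $v$ label the two new tensor factors. By the definition of the tensor product, $V^{\otimes\bullet}\otimes_\U M=\kk_\omega\otimes_AM(V)$. Since $M\mapsto M(V)$ is exact, it suffices to show that $\Tor_1^A(\kk_\omega,M(V))=0$.

The module $M(V)$ is the directed union of its finitely generated $\GL(V)$-stable submodules $M'$. As $A$ is a noetherian domain, each $M'$ becomes free after inverting some non-zero $h\in A$. Choose a non-degenerate form $\omega'$ with $h(\omega')\neq0$; then $\Tor_1^A(\kk_{\omega'},M')=0$. The forms $\omega$ and $\omega'$ lie in the same $\GL(V)$-orbit, so $\Tor_1^A(\kk_\omega,M')=0$. Passing to the union proves exactness. The displayed isomorphism then follows from Theorems \ref{thm:koszul} and \ref{thm:CE}.
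\end{proof}

\begin{thebibliography}{CKV}

\bibitem[ABP]{ABP}
M.~Atiyah, R.~Bott and V.~K.~Patodi, \emph{On the heat equation and the index theorem}, Invent. Math. \textbf{19} (1973), 279--330.

\bibitem[CKV]{CKV}
J.~Conant, M.~Kassabov and K.~Vogtmann, \emph{Hairy graphs and the unstable homology of $\mathrm{Mod}(g,s)$, $\mathrm{Out}(F_n)$ and $\mathrm{Aut}(F_n)$}, J. Topol. \textbf{6} (2013), 119--153.

\bibitem[CV]{CV}
J.~Conant and K.~Vogtmann, \emph{On a theorem of Kontsevich}, Algebr. Geom. Topol. \textbf{3} (2003), 1167--1224.

\bibitem[DLZ]{DLZ}
P.~Deligne, G.~I.~Lehrer and R.~B.~Zhang, \emph{The first fundamental theorem of invariant theory for the orthosymplectic super group}, Adv. Math. \textbf{327} (2018), 4--24.

\bibitem[DPS]{DPS}
E.~Dan-Cohen, I.~Penkov and V.~Serganova, \emph{A Koszul category of representations of finitary Lie algebras}, Adv. Math. \textbf{289} (2016), 250--278.

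\bibitem[K]{K}
M.~Kontsevich, \emph{Formal (non)commutative symplectic geometry}, The Gelfand Mathematical Seminars, 1990--1992, Birkh\"auser, Boston, 1993, 173--187.

\bibitem[LP]{LP}
J.-L.~Loday and C.~Procesi, \emph{Homology of symplectic and orthogonal algebras}, Adv. Math. \textbf{69} (1988), 93--108.

\bibitem[NSS]{NSS}
R.~Nagpal, S.~V Sam and A.~Snowden, \emph{Noetherianity of some degree two twisted commutative algebras}, Selecta Math. (N.S.) \textbf{22} (2016), 913--937.

\bibitem[P1]{P}
G.~Powell, \emph{Cyclic operads, Koszul complexes, and hairy graph complexes}, arXiv:2512.20256.

\bibitem[P2]{P2}
G.~Powell, \emph{Relating Brauer categories, Koszul complexes, and graph complexes}, arXiv:2604.13750.

\bibitem[SS1]{SS1}
S.~V Sam and A.~Snowden, \emph{Stability patterns in representation theory}, Forum Math. Sigma \textbf{3} (2015), e11.

\bibitem[SS2]{SS2}
S.~V Sam and A.~Snowden, \emph{Some generalizations of Schur functors}, Proc. Amer. Math. Soc. \textbf{147} (2019), 77--90.

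\bibitem[St]{St}
R.~Stoll, \emph{Modular operads as modules over the Brauer properad}, Theory Appl. Categ. \textbf{38} (2022), 1538--1607.

\bibitem[W]{W}
H.~Weyl, \emph{The classical groups: their invariants and representations}, Princeton University Press, 1939.

\end{thebibliography}

\end{document}
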